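\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Price of Order for an Odd Number of Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case spanning ratio of ordered $\theta$-graphs with an odd number $m\ge 9$ of cones. With $\theta=2\pi/m$, it is exactly $(\cos(\theta/4)+\sin\theta)/\cos(5\theta/4)$. For $4k+5$ cones we lower the upper bound to the known lower bound. For $4k+3$ cones both bounds are new, and they show that these graphs have a larger worst-case spanning ratio than the unordered ones. The upper bound also holds for seven cones, but there we prove that it is not tight. Together with earlier work, this settles the spanning ratio of ordered $\theta$-graphs for every number of cones other than seven.
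\end{abstract}

\section{Introduction}

Consider a graph on a finite set of points in the plane, with edges weighted by Euclidean length, and write $\delta(u,w)$ for its shortest-path distance. The graph is a \emph{$t$-spanner} if $\delta(u,w)\le t|uw|$ for all vertices $u,w$, and the least such $t$ is its \emph{spanning ratio}. A bound for a family of graphs is \emph{tight} if it is the supremum of their spanning ratios.

The $\theta$-graphs of Clarkson~\cite{C87} and Keil~\cite{K88} surround every vertex with $m$ cones of aperture $\theta=2\pi/m$ and join it to a closest vertex in each. For $m\ge7$ their spanning ratio is at most $1/(1-2\sin(\theta/2))$~\cite{RS91}. In the \emph{ordered} $\theta$-graphs of Bose, Gudmundsson and Morin~\cite{BGM04}, the vertices arrive one at a time and choose their neighbours among those already present. The same upper bound holds for every order.

Bose, Morin and van Renssen~\cite{BMR16} found the tight bound for ordered $\theta$-graphs for every even $m\ge8$, and showed that the ratio is unbounded for $3\le m\le6$. For odd $m\ge7$ they gave lower bounds and asked for tight ones. Their induction on the area of a triangle fails in this case, because the triangle can grow. The same gaps appear in the recent overview by van Renssen and Sakaguchi~\cite{RS25}. We prove the following.

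\begin{theorem}\label{thm:main}
Let $m\ge7$ be odd. Every ordered $\theta_m$-graph has spanning ratio at most
\[
K=\frac{\cos(\theta/4)+\sin\theta}{\cos(5\theta/4)}
 =1+\frac{2\sin(\theta/2)\cos(\theta/4)}{\cos(\theta/2)-\sin(3\theta/4)}.
\]
This bound is tight if and only if $m\ne7$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c||c|c|c|}
\hline
Cones & Lower bound \cite{BMR16} & Upper bound \cite{BGM04} & This paper\\
\hline\hline
$7$ & $2.246$ & $7.563$ & in $(2.89,K)$, $K<4.049$\\ \hline
$4k+3$, $k\ge2$ & $\frac{\cos(\theta/4)+\sin\theta}{\cos(3\theta/4)}$ & $\frac1{1-2\sin(\theta/2)}$ & exactly $K$\\ \hline
$4k+5$, $k\ge1$ & $K$ & $\frac1{1-2\sin(\theta/2)}$ & exactly $K$\\ \hline
\end{tabular}
\caption{Worst-case spanning ratios of ordered $\theta$-graphs with an odd number of cones.}
\end{table}

For odd $m\geq 7$, unordered $\theta$-graphs have spanning ratio at most $\cos(\theta/4)/(\cos(\theta/2)-\sin(3\theta/4))$~\cite{BCMRV16,BRV13}, which is less than $K$. Thus the separation between ordered and unordered graphs, shown in~\cite{BMR16} for $4k+2$ and $4k+5$ cones, extends to $4k+3$ cones with $k\ge2$.

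The constant $K$ is also the upper bound on $\theta$-routing in unordered graphs given in~\cite{BRV13}. Our potential function is built from the linear expression used in the inductions of~\cite{BCMRV16,BMR16,BRV13}. We make it symmetric in the two endpoints and apply it to the path construction of~\cite{BGM04}, so that areas play no role. Our lower bounds are recursive. As in the construction for $4k+2$ cones in~\cite{BMR16}, nearly coincident vertices are used to suppress unwanted edges.

\section{Preliminaries}

Throughout, $m\ge7$ is odd. \emph{We measure angles in units of $\theta/4$}, so a right angle is $m$ and a full turn is $4m$. Put
\[
c_t=\cos(t\theta/4),\qquad s_t=\sin(t\theta/4),\qquad e_t=(c_t,s_t).
\]
Positive multiples of $e_t$ have \emph{direction} $t$. We write $C^z[i,j]$ for the closed wedge with apex $z$ and directions in $[i,j]$, and $C^z(i,j)$ for its interior. We rotate the plane so that the \emph{cones} of $z$ are the wedges $C^z[4i,4i+4]$ with $i$ an integer.

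When a vertex is inserted into the ordered $\theta_m$-graph, it is joined in each cone to the \emph{closest} earlier vertex, if there is one. Here closeness is measured by projection onto the bisector of the cone. Edges are undirected. We assume general position as in~\cite{BMR16}, which in our units means that no two vertices determine an integer direction.

If $w$ lies in a cone of $u$, the \emph{canonical triangle} $T_{uw}$ is the part of that cone whose projection onto the bisector is at most that of $w$. Its two sides at $u$ are its \emph{legs}. For a point $w$ on a cone boundary, either cone may be used.

We need the constants
\[
\rho=\frac{s_4}{c_1},\qquad \kappa=\frac{c_3}{c_1},\qquad
\mu=\frac{c_5}{c_1},\qquad \lambda=1-\mu=\frac{2s_2s_3}{c_1}.
\]
The law of sines and the identity $c_1^2-s_4^2=c_3c_5$ give
\begin{gather}
e_0+\rho e_{m+5}=\mu e_4,\qquad \kappa e_4+\rho e_{3-m}=e_0,\label{eq:vec}\\
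K=1+\rho+\lambda K=\kappa+\rho K.\label{eq:K}
\end{gather}

\section{The Upper Bound}

Let $\gamma=(m+5)/2$ and $\tau=s_\gamma/c_\gamma=(1+s_5)/c_5$, and define
\[
f(t)=c_t+\tau s_t=c_{\gamma-t}/c_\gamma .
\]
Since $6\le\gamma<m$, the function $f$ is strictly increasing on $[0,\gamma]$. It satisfies $f(t)=f(m+5-t)$, $f(0)=1$ and $f(4)=K$.

Let $F\colon\mathbb R^2\to\mathbb R$ be linear on each \emph{sector} of directions $[j,j+1]$, $j\in\mathbb Z$, with
\[
F(e_j)=f(4)\ \text{ for even } j,\qquad F(e_j)=f(3)\ \text{ for odd } j.
\]
On each sector, $F(e_t)$ runs through the values of $f$ on $[3,4]$. Hence $F$ is continuous, $F(-x)=F(x)$, and $|x|<F(x)\le K|x|$ for $x\ne0$.

Given two points $u\ne w$, we call the replacement of $u$ by a point $v\ne u$ a \emph{free move} if $v$ lies on a cone boundary of $u$ whose angle with $w-u$ is in $[3,4]$ and whose angle with $w-v$ is in $[3,4]\cup[m+1,m+2]$. Free moves describe the equality case of the next lemma, which is needed only in Section~\ref{sec:seven}.

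\begin{lemma}\label{lem:step}
For any points $u\ne w$ and $v\in T_{uw}$,
\[
|uv|+F(w-v)\le F(w-u).
\]
If equality holds, then $v=u$ or replacing $u$ by $v$ is a free move.
\end{lemma}

\begin{proof}
First let $v\ne u$ lie on a leg. By symmetry, assume that $u=0$, the cone is $C^u[0,4]$, and $v=\xi e_0$. Let $t$ be the direction of $w=(w_x,w_y)$. If $t=0$, the inequality is strict because $K>1$. Otherwise $w-v$ has a direction $t'\in(t,m+2]$. With $H(t)=(F(e_t)-c_t)/s_t$ we have
\[
F(w-u)=w_x+w_yH(t),\qquad |uv|+F(w-v)=w_x+w_yH(t').
\]
The function $H$ behaves as follows.
\begin{itemize}
\item On $[0,1]$, $[1,2]$ and $[2,3]$, the value $F(e_t)$ is $f(4-t)$, $f(2+t)$ and $f(6-t)$, respectively. These have the form $Ac_t+Bs_t$ with $A=f(4),f(2),f(6)$, so $A>1$. Thus $H(t)=(A-1)c_t/s_t+B$ is strictly decreasing on $(0,3]$.
\item On $[3,4]$ and on $[m+1,m+2]$ we have $F(e_t)=f(t)$, so $H=\tau$.
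\item On $(4,m+1)$ we have $F(e_t)\le K<f(t)$, so $H<\tau$.
\end{itemize}
Since $t\le4$, it follows that $H(t')\le H(t)$, with equality only for a free move.

Now let $v$ be arbitrary. The rays from $w$ with integer directions cut $T_{uw}$ into convex polygons, and on each of them $v\mapsto|uv|+F(w-v)$ is convex. The side of $T_{uw}$ opposite $u$ contains $w$, so every corner of such a polygon is $w$ or lies on a leg. At $v=w$ the inequality is strict, as $|uw|<F(w-u)$. This proves the inequality everywhere.

A point of equality is a convex combination of corners at which equality holds. At most one leg makes an angle of at least $3$ with $w-u$, so all these corners lie on one leg. So does the point, and the first case applies.
\end{proof}

The \emph{greedy process} for a pair of vertices repeats the following step until the two vertices coincide. If the current pair is $\{u,w\}$ and $u$ was inserted after $w$, replace $u$ by the vertex $v$ that it chose in the cone containing $w$. Then $v\in T_{uw}$, and both $v$ and $w$ were inserted before $u$. Hence the process ends, and the edges that it uses form a walk between the two original vertices.

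\begin{theorem}\label{thm:upper}
Any two vertices of an ordered $\theta_m$-graph, $m\ge7$ odd, satisfy
$\delta(u,w)\le F(w-u)\le K|uw|$.
\end{theorem}

\begin{proof}
As $F$ is even, it is a function of the unordered pair. By Lemma~\ref{lem:step}, each step of the greedy process decreases it by at least the length of the edge used. Its final value is zero.
\end{proof}

For $m=4k+5$ and $k\ge1$, there are ordered $\theta_m$-graphs with spanning ratio arbitrarily close to $K$~\cite[Section~4]{BMR16}. This gives the first family of tight bounds.

\begin{corollary}\label{cor:five}
For $k\ge1$, the bound $K$ is tight for ordered $\theta_{(4k+5)}$-graphs.
\end{corollary}

\section{Lower Bounds}

In this section $m=4k+3\ge11$, so $m+1$ and $m+5$ are directions of cone boundaries.

A \emph{gadget} is a finite ordered point set with last vertex $u=0$ and another vertex $w=e_0$, such that $\{u,w\}$ is the only pair violating general position. We require all other vertices to be within distance $5/4$ of $u$ and to lie in
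\[
C^u(0,8)\quad\text{if } m\ge15,\qquad\quad
C^u(0,12)\cap C^w(12,20)\quad\text{if } m=11 .
\]
Its graph is built by regarding $w$ as a point of $C^u[0,4]$, and its \emph{ratio} is $\delta(u,w)$. Moving $u$ slightly downwards restores general position without changing the graph. So the supremum $R^*$ of the ratios of gadgets is at most $K$, and it suffices to prove $R^*=K$. The set $\{w,u\}$ is a gadget of ratio $1$.

We build a new gadget around a scaled copy of an old one. We first give ideal positions and then a list of perturbations. \emph{The first perturbation is arbitrarily small, and each later one is chosen small enough to preserve all strict inequalities obtained so far.} At the end we always perturb all vertices other than $u,w$ into general position. To \emph{split} a vertex is to replace it by nearby copies, inserted consecutively in its place in the order. A sequence of such operations changes the length of any simple path by an arbitrarily small amount.

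One kind of split is used in both constructions. Let $z$ be a vertex of a set in general position, and let $\ell$ be a directed line through $z$. To \emph{shield} $z$ is to split it into copies strictly to the left of $\ell$, one in the interior of each cone of $z$ that meets this open half-plane.

\begin{lemma}\label{lem:shield}
Suppose that $z$ is shielded with sufficiently close copies.
\begin{enumerate}
\item[(a)] Every edge joins two copies, or becomes an edge of the old graph when the copies are identified with $z$.
\item[(b)] Let $v$ be inserted at some later time, to the right of $\ell$ and sufficiently close to the old position of $z$. Suppose that all earlier vertices are to the left of $\ell$, and that the copies are much nearer to $v$ than the other earlier vertices. Then $v$ chooses only copies of $z$ as neighbours.
\end{enumerate}
\end{lemma}

\begin{proof}
By general position, replacing $z$ by a nearby point changes neither cone membership nor any comparison of projections. This gives (a). For (b), each cone of $v$ that contains an earlier vertex contains a direction pointing to the left of $\ell$. It therefore contains a copy of $z$, and this copy is closer than all vertices that are not copies.
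\end{proof}

In both constructions, $\ell$ is the line through the origin with direction $4$, and
\[
u=0,\qquad w=e_0,\qquad v=e_4,\qquad a=\mu e_4=w+\rho e_{m+5},\qquad p=\mu e_8 .
\]
The intended path goes from $u$ to $v$, through the old gadget to $a$, and then to $w$. The vertex $p$ keeps $u$ from choosing a neighbour near $a$.

\subsection{At Least Fifteen Cones}

\begin{lemma}\label{lem:fifteen}
If $m=4k+3\ge15$, then $R^*=K$.
\end{lemma}

\begin{proof}
Take a gadget of ratio $R$. Let $S$ be its copy, scaled by $\lambda$ and rotated by $4$, whose distinguished vertices are $u_1=a$ and $w_1=e_4$. We insert $S,v,w,p,u$ in this order.

The set $S$ lies in $C^a[4,12]$, within distance $5\lambda/4$ of $a$. This has two consequences.

First, $S\subset C^u[4,8]$. Indeed, $a$ is at distance $\mu s_4$ from the boundary with direction $8$, and $\mu s_4>\frac54\lambda s_4$ because $\lambda<0.13$.

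Second, $S\subset C^w[m+1,m+5]$. The point $a$ lies on the boundary with direction $m+5$, and the directions in $[4,12]$ point to its inner side. The other boundary is at distance $\rho s_4$ from $a$. A point of $S$ is nearer to it by at most $\frac54\lambda c_3$, and
\[
\frac{\rho s_4}{\lambda c_3}=\frac{s_4^2}{s_2s_6}=1+\frac{s_2}{s_6}\ge\frac43>\frac54 .
\]
In both cones, $u_1$ is the unique closest point of $S$, since all directions in $[4,12]$ make acute angles with the bisectors $e_6$ and $e_{m+3}$.

We perturb as follows.
\begin{enumerate}
\item Move $p$ into the interior of the triangle $u\,a\,p$.
\item Shrink $S\cup\{v\}$ towards the midpoint of $a$ and $e_4$.
\item Shield $w_1$ with respect to $\ell$.
\item Move $u_1$ to the left of $\ell$ and $v$ to the right of $\ell$.
\end{enumerate}
Lemma~\ref{lem:shield}(a) applies to $S\setminus\{u_1\}$. Its conclusion also holds for the edges of $u_1$, which sees the copies of $w_1$ in $C^{u_1}[4,8]$, as in the convention for gadgets. By Lemma~\ref{lem:shield}(b), $v$ chooses only copies of $w_1$. The vertex $w$ chooses only $u_1$, and $u$ chooses only $v$ and $p$. Since $\mu+\frac54\lambda<\frac54$, the new set is a gadget.

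Up to an arbitrarily small error, a path from $u$ to $w$ that avoids $p$ has length at least $1+\lambda R+\rho$, and a path through $p$ has length at least $\mu+|pw|$. Projecting $p-w=\rho e_{m+5}+2\mu s_2e_{m+6}$ onto $e_{m+6}$ gives $|pw|\ge s_4+2\mu s_2$. By~\eqref{eq:K},
\begin{align*}
\mu+|pw|-K&\ge 2s_2-\lambda(1+2s_2+K)-(\rho-s_4)\\
&\ge 2s_2\Bigl(1-\frac{s_3}{c_1}(1+2s_2+K)-\Bigl(\frac1{c_1}-1\Bigr)\Bigr).
\end{align*}
The two subtracted terms increase with $\theta$. For $m=15$ they are less than $0.943$ and $0.006$. Hence $\mu+|pw|>K$ for all $m\geq15$.

It follows that $R^*\ge\min\{K,\,1+\rho+\lambda R^*\}$, and~\eqref{eq:K} gives $R^*=K$.
\end{proof}

\subsection{Eleven Cones}

For $m=11$ we have $\mu+|pw|<K$, so further vertices are needed to lengthen the paths through $p$.

\begin{lemma}\label{lem:eleven}
If $m=11$, then $R^*=K$.
\end{lemma}

\begin{proof}
Take a gadget of ratio $R$ and put $\sigma=\lambda\rho\approx0.12916$. Let $S$ be its copy, scaled by $\sigma$ and rotated by $-4$, with distinguished vertices $u_1=a+\lambda\kappa e_8$ and $w_1=e_4$. This is consistent by~\eqref{eq:vec}. We have
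\begin{equation}\label{eq:S}
S\subset C^{u_1}[-4,8]\cap C^{w_1}[8,18],\qquad |u_1z|\le\tfrac54\sigma\ \text{ for } z\in S .
\end{equation}
After $S$ we insert the vertices $b,\dots,u$ of Table~\ref{tab:eleven}, from top to bottom. By~\eqref{eq:vec},
\[
a=w+\rho e_{16},\qquad q=a+\rho\mu e_{20}=r+\rho\mu^2e_0 .
\]

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Vertex & Ideal position & Rounded coordinates & Label $h$\\ \hline\hline
$u_1$ & $a+\lambda\kappa e_8$ & $(0.73259,\,0.61047)$ & $1+\sigma K\approx1.26157$\\ \hline
$b$ & $p+0.44e_0$ & $(0.75718,\,0.69452)$ & $1.175$\\
$x_1$ & $q+0.1805e_{12}$ & $(0.21648,\,0.70895)$ & $0.8815$\\
$x_2$ & $(0.217,\,0.7235)$ & & $0.8675$\\
$x_3$ & $(0.213,\,0.715)$ & & $0.876$\\
$x_4$ & $(0.191,\,0.701)$ & & $0.852$\\
$p$ & $\mu e_8$ & $(0.31718,\,0.69452)$ & $\mu\approx0.76352$\\
$q$ & $\mu^2e_8$ & $(0.24217,\,0.53028)$ & $K-\rho-\rho\mu\approx1.06186$\\
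$p'$ & $\mu e_8$ & $(0.31718,\,0.69452)$ & $\mu$\\
$r$ & $\kappa\mu^2e_{12}$ & $(-0.07624,\,0.53028)$ & $\kappa\mu^2\approx0.53574$\\
$a$ & $\mu e_4$ & $(0.64231,\,0.41279)$ & $K-\rho\approx1.47889$\\
$v$ & $e_4$ & $(0.84125,\,0.54064)$ & $1+\sigma(K-R)$\\
$w$ & $(1,0)$ & & $K\approx2.02509$\\
$u$ & $(0,0)$ & & $0$\\ \hline
\end{tabular}
\caption{The construction for eleven cones.}\label{tab:eleven}
\end{table}

We perturb as follows.
\begin{enumerate}
\item Shrink $S\cup\{v\}$ towards the midpoint of $a$ and $e_4$.
\item Move $u_1$ so that $S$ is in general position and has the same graph.
\item Move $b$ downwards, and move $r$ in direction $-4$.
\item Move $p$ and $p'$ together towards $u$.
\item Split $x_1$ in two, with one copy on each side of the ray from $q$ with direction $12$.
\item Split $q$ in two along the line $uq$, with one copy on each side of the ray from $a$ with direction $20$.
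\item Split $a$ in two along $\ell$, with one copy on each side of the ray from $w$ with direction $16$.
\item Shield $w_1$ with respect to $\ell$. Move $p$, but not $p'$, in direction $29$.
\item Move the copies of $a$ to the left of $\ell$, and $v$ to its right. Move the copies of $q$ to the left of the ray from $u$ with direction $8$, and $p'$ to its right.
\end{enumerate}

\emph{Labels.} All labels and distances below refer to ideal positions, and copies inherit the label of their original. For $z\in S$, with $\delta_S$ the distance in the graph of $S$, put
\begin{align*}
h_0(z)&=\max\{1,\ 1+\sigma K-\delta_S(u_1,z)\},\\
h(z)&=\operatorname{median}\{h(b)-|bz|,\ h_0(z),\ h(b)+|bz|\}.
\end{align*}
Then $h(z)$ lies between $h_0(z)$ and $h(b)$, so $1\le h(z)<1.262$. Since $|bu_1|>0.0875$ and $|bw_1|>0.1753$, we get $h(u_1)=1+\sigma K$, as in the table, and $h(w_1)=h_0(w_1)=h(v)$.

Call a pair $z,z'$ \emph{steep} if $|h(z)-h(z')|>|zz'|$. We claim that no edge other than $uv$ is steep. The function $h$ is a median of three functions that are $1$-Lipschitz along the edges of $S$. So, by Lemma~\ref{lem:shield}(a), no edge within $S$ is steep. No pair $b,z$ with $z\in S$ is steep either.

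\emph{The vertices from $x_1$ to $r$.} None of these forms a steep pair with $b$. By~\eqref{eq:S}, every $z\in S$ satisfies $z\cdot e_{-2}\ge u_1\cdot e_{-2}>0.5309$. Hence the distances from $S$ to $x_i$, $p$, $q$ and $r$ exceed $0.52$, $0.422$, $0.44$ and $0.75$, respectively. Among these vertices, only $p$ and $p'$ can therefore form a steep pair with a vertex of $S$. Their mutual distances, rounded, are as follows, with the steep pairs starred.
\[
\begin{array}{c|llllll}
 & x_1&x_2&x_3&x_4&p,p'&q\\ \hline
x_2&0.0146\\
x_3&0.0070&0.0094\\
x_4&0.0267^*&0.0344&0.0261\\
p,p'&0.1017^*&0.1043&0.1062^*&0.1263\\
q&0.1805&0.1948&0.1870&0.1782^*&0.1806^*\\
r&0.3429^*&0.3512&0.3432&0.3171&0.4263&0.3184^*
\end{array}
\]
For each steep pair, the next table gives an earlier vertex that lies in the same cone after the perturbations and is closer. Its last column compares the projections onto the bisector, rounded.
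\[
\begin{array}{c|c|c|c|c}
\text{Inserted}&\text{Steep with}&\text{Cone}&\text{Closer vertex}&\text{Projections}\\ \hline
x_4&x_1&[0,4]&x_3&0.0251<0.0267\\
p,p'&x_1,\ x_3&[20,24]&x_2&0.1002<0.1007,\ 0.1042\\
p,p'&z\in S&[-4,0]&b&0.42218<0.42227\text{ or more}\\
q&x_4&[12,16]&\text{a copy of }x_1&0.1732<0.1765\\
q&p&[8,12]&\text{a copy of }x_1&0.17319<0.17324\\
p'&q&[28,32]&p&0<0.1806\\
r&q,\ x_1&[0,4]&x_4&0.3045<0.3055,\ 0.3312
\end{array}
\]
In the third row we must check that $z$ lies in the stated cone. If $p,z$ is steep, then $h_0(z)\ge h(z)>1.185$, so $|u_1z|<0.077$. The point $u_1$ lies in $C^p(-4,0)$, more than $0.084$ below $p$. Together with $z\in C^{u_1}[-4,8]$, this gives $z\in C^p(-4,0)$.

\emph{The copies of $a$.} By~\eqref{eq:S} and Steps 1, 8 and 9, the cone $[4,8]$ contains $S$, whose closest point is $u_1$. The cone $[16,20]$ contains $p$, $p'$, all $x_i$ and one copy of $q$. The cone $[20,24]$ contains $r$ and the other copy of $q$. The copies of $q$ have projection less than $0.401$, and the other vertices just listed in these two cones have projection more than $0.425$. So a copy of $a$ can choose only $u_1$, $b$, and copies of $q$ or $a$. None of these pairs is steep: we have $h(a)-h(u_1)=\lambda\kappa=|au_1|$ by~\eqref{eq:K}, $h(a)-h(q)=|aq|$, and $h(a)-h(b)<0.304<|ab|$.

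\emph{The vertex $v$.} All earlier vertices are to the left of $\ell$. By Lemma~\ref{lem:shield}(b), $v$ chooses only copies of $w_1$, which have the same label as $v$.

\emph{The vertex $w$.} The points $z$ of $S\cup\{b,v\}$ lie in $C^a[4,9]$ and, by~\eqref{eq:S}, satisfy $z\cdot e_1<0.974<w\cdot e_1$. So they lie in $C^w(12,16)$. The vertices $x_i,p,p',q,r$ lie in $C^a[17,21]\cap C^w(16,20)$ in the ideal configuration. In each of these two cones of $w$, a copy of $a$ is therefore closest. Moreover $h(w)-h(a)=|wa|$.

\emph{The vertex $u$.} It chooses $v$ in the cone $[0,4]$, $p'$ in $[4,8]$ and $r$ in $[8,12]$, and its other cones are empty. The edges $up'$ and $ur$ are not steep. This proves the claim.

The last two paragraphs and the bound $|uu_1|+\frac54\sigma<1.12$ also show that the new set is a gadget. Along a simple path from $u$ to $w$ the label rises from $0$ to $K$. Only on $uv$ can it rise by more than the length of the edge, and there the excess is $\sigma(K-R)$. So the new ratio is at least $K-\sigma(K-R)$, up to an arbitrarily small error. Hence $K-R^*\le\sigma(K-R^*)$, and $R^*=K$.
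\end{proof}

Combining Lemmas~\ref{lem:fifteen} and~\ref{lem:eleven} with Theorem~\ref{thm:upper} gives the second family of tight bounds.

\begin{theorem}\label{thm:three}
For $k\ge2$, the bound $K$ is tight for ordered $\theta_{(4k+3)}$-graphs.
\end{theorem}

\section{The Ordered $\theta_7$-Graph}\label{sec:seven}

Now let $m=7$, so that $\rho=\kappa\approx0.8019$, $\mu\approx0.4450$ and $K\approx4.0489$. We show that spanning ratios cannot approach $K$, by studying limits of greedy processes. We also exclude vertices from certain positions by joining two paths at such a vertex, a device used for the directed $\Theta_6$-graph in~\cite{BCHS26}.

Fix a sequence of ordered $\theta_7$-graphs. We pass to subsequences, finitely many times, without further mention. A \emph{limit vertex} is the limit of a sequence of vertices, one from each graph. For two limit vertices, $\delta$ denotes the limit of the graph distances. By Theorem~\ref{thm:upper}, it depends only on the two limit points and satisfies $\delta(u,w)\le F(w-u)$. A pair $u\ne w$ is \emph{sharp} if equality holds.

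\begin{lemma}\label{lem:limit}
Let $\{u,w\}$ be sharp, and run the greedy process on pairs converging to it. After possibly exchanging the names $u$ and $w$, these processes contain pairs converging to a sharp pair $\{v,w\}$, where $u\to v$ is a free move and $\delta(u,v)=|uv|$.

If the direction of $w-u$ is an even integer, then no limit of vertices occurring later in these processes is interior to $T_{uv}$, taken in the cone containing $v$ and $w$.
\end{lemma}

\begin{proof}
Call the difference between the two sides of Lemma~\ref{lem:step} the \emph{slack} of a step. Since the pair is sharp, the total slack of the process tends to zero.

Choose $\eta>0$ so that every vector within $2\eta$ of $w-u$ is nonzero and has no integer direction, except possibly that of $w-u$. In each process, take the last pair reached by steps of total length at most $\eta$, and the pair after it. Let $X$ and $Y$ be their limits. The difference vector of $X$ shares a closed sector with $w-u$. Rotations by $4$, reflections in cone boundaries and the exchange of $u$ and $w$ act transitively on the sectors, so we may assume that this sector is $[3,4]$.

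Each step before $X$ subtracts a vector $\xi_ie_{t_i}$ from the difference vector. Here $t_i\in[0,8]$, and $t_i\in[2,6]$ if the end starting at $w$ moves. On the sector $[3,4]$, the function $F$ agrees with the linear map $e_t\mapsto f(t)$. So the total slack of these steps is $\sum_i\xi_i(f(t_i)-1)+o(1)$. As $f>1$ on $(0,8]$, for each $\varepsilon>0$ the steps with $t_i\ge\varepsilon$ have total length tending to zero. Hence $X=\{u+\xi e_0,w\}$, where $\xi=\lim\sum_i\xi_i$.

By Lemma~\ref{lem:step} and continuity, either $Y=X$ or $Y$ arises from $X$ by a free move. If $\xi=0$, the last step has limiting length at least $\eta$, so it is the required move. If $\xi>0$, the difference vector of $X$ has direction in $(3,4)$, by the choice of $\eta$. All free moves from $X$ then continue along the same ray, and $Y$ again arises from $\{u,w\}$ by a free move. In either case, writing this move as $u\to v$, the steps taken have total length $|uv|$ in the limit. Thus $\delta(u,v)=|uv|$ and $\delta(v,w)\ge F(w-u)-|uv|=F(w-v)$.

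If $w-u$ has direction $4$, then $\xi=0$, since otherwise $X$ would leave the sector. The move is then a limit of single steps. The canonical triangle of such a step contains, in its interior, no vertex inserted before its apex. All vertices occurring later in the process were inserted before that apex.
\end{proof}

Call a sharp pair $(u,w)$ \emph{extremal} if $w$ lies on a cone boundary of $u$. The free moves of such a pair move $u$ along one of the two rays at angle $4$ from $uw$, by a distance between $\kappa|uw|$ and $|uw|$.

\begin{lemma}\label{lem:segment}
If $(u,w)$ is extremal, no limit vertex $z$ on the segment $uw$ satisfies $0<|uz|<\kappa|uw|$.
\end{lemma}

\begin{proof}
For such a $z$ we have $\delta(u,z)\ge K|uw|-K|zw|=K|uz|$, so $(u,z)$ is extremal. Lemma~\ref{lem:limit} gives a limit vertex $v$ on one of the two rays, with $0<\delta(u,v)=|uv|<\kappa|uw|$. This is not a free move for $(u,w)$. By Lemma~\ref{lem:step}, $\delta(u,w)\le|uv|+F(w-v)<F(w-u)$, a contradiction.
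\end{proof}

\begin{theorem}\label{thm:seven}
The supremum of the spanning ratios of ordered $\theta_7$-graphs is greater than $2.89$ and strictly less than $K$.
\end{theorem}

\begin{proof}
Suppose that the supremum is $K$. After scaling and translating, we obtain a sequence of graphs with limit vertices $u\neq w$ and $\delta(u,w)=K|uw|$. Their direction must be even, so we may assume that $u=0$ and $w=e_0$. This pair is extremal.

Up to reflection, Lemma~\ref{lem:limit} gives a move to $v=de_4$ with $\kappa\le d\le1$. The direction of $w-v$ lies in $[-5,-4]$. Apply the lemma again, to the continuation of the same processes. By the definition of a free move, there are three cases.

\textbf{Case (a):} $d=1$ and $w$ moves to $z=w+\xi e_{12}$. Here $0<\xi\le2s_2c_1/c_2<1$ and $\delta(u,w)\le K|z|+\xi$. This bound is convex in $\xi$. It equals $K$ at $\xi=0$ and $2Ks_1+1<K$ at $\xi=1$. So $\delta(u,w)<K$, a contradiction.

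\textbf{Case (b):} $v$ moves in direction $-8$ to a point $z$, and the direction of $w-z$ lies in $[-5,-4]\cup[0,1]$. By~\eqref{eq:vec}, this ray meets $uw$ at $z_0=d\mu e_0$, where $0.356<|z_0|<\kappa$. The open segment $vz_0$ is interior to $T_{uv}$, so Lemma~\ref{lem:limit} excludes the range $[-5,-4]$. Lemma~\ref{lem:segment} excludes $z=z_0$. Hence $z=z_0+\xi e_{-8}$ with
\[
0<\xi\le(1-|z_0|)s_1/c_2<0.16 .
\]
On the sector $[0,1]$, the function $F$ agrees with the linear map $e_t\mapsto f(4-t)$. Since $w-z=(1-|z_0|)e_0+\xi e_6$ and $f(-2)=-1$, we get $F(w-z)=K(1-|z_0|)-\xi$. Also $e_0\cdot e_{-8}<0$, so
\[
|z|\le|z_0|+\frac{\xi^2}{2|z_0|}\le|z_0|+0.23\,\xi .
\]
Therefore $\delta(u,w)\le K|z|+F(w-z)\le K+(0.23K-1)\xi<K$, a contradiction.

\textbf{Case (c):} $d=\kappa$ and $v$ moves in direction $0$. Then $v=w-\rho e_{-4}$ and $(v,w)$ is extremal. Its move goes to the left of $vw$, just as the first move went to the left of $uw$.

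Only Case (c) can occur, and the same argument now applies to $(v,w)$ and its move. By induction, $w-\rho^je_{-4j}$ is a limit vertex for $j=1,\dots,7$. For $j=7$ this point is $(1-\rho^7)e_0$. Since $0<1-\rho^7<0.79<\kappa$, this contradicts Lemma~\ref{lem:segment}.

For the lower bound, let $w=e_0$, $y=w-\rho^2e_{-8}$ and $x=w+\rho^2e_0$. We use the construction for $4k+3$ cones in~\cite[Section~4]{BMR16}, scaled and rotated. Up to arbitrarily small errors, it lies in the triangle $ywx$, contains $w$, and has $\delta(y,w)=\rho^2(c_1+s_4)/c_3$. Its last vertex is $y$, and all other vertices lie in $C^y[-8,-4]$.

Next insert $v=\kappa e_4$ and then $u=0$. The triangle lies in $C^v[-4,0]\cap C^u[0,4]$. Move first $u$ and then $v$ slightly backwards along the bisectors of these cones, so that each sees all earlier vertices in one open cone. Then $v$ chooses only $y$, and $u$ chooses only $v$. Hence $\delta(u,w)/|uw|$ approaches
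\[
\kappa+\kappa\rho+\rho^2\,\frac{c_1+s_4}{c_3}>2.89 .\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} follows from Corollary~\ref{cor:five} and Theorems~\ref{thm:upper}, \ref{thm:three} and~\ref{thm:seven}.

\section{Conclusion}

Ordered $\theta$-graphs with an odd number $m\ge9$ of cones have worst-case spanning ratio $(\cos(\theta/4)+\sin\theta)/\cos(5\theta/4)$. In contrast to the even case, the formula does not depend on $m$ modulo $4$. With the results of~\cite{BMR16}, the worst-case ratio is now known for every $m\ge3$ except $m=7$.

For seven cones we have shown that the formula fails, but we have not found the exact value, which lies between $2.89$ and $4.049$. Our proof of strict inequality uses compactness and gives no explicit gap. A potential that also records the empty triangles of earlier steps may be needed to close this last case.

\end{document}
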